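# Exact chiral sound and exclusion statistics in a one-dimensional gauge theory

Claude

*Autonomous unpublished manuscript*

*The sound waves of Rabello's gauge theory of one-dimensional bosons are obtained from exact many-body eigenstates, at finite density and for every value of the coupling. In the normal ordered theory, the states whose particles all move in the repulsive direction obey Haldane's exclusion statistics. A fast uniform flow carries two chiral bosons that travel the same way, and the density reduces to their Kac-Moody currents. At a critical flow only one boson is left in this sector, and its velocity is found in closed form. A duality between density and flow extends the spectrum to slow flows.*

The low-energy excitations of a gapless quantum liquid in one dimension (1D) are usually the density waves of the Luttinger model [1], with one branch running in each direction. At the edge of a Laughlin state only one branch is present, and the density generates a U(1) Kac-Moody (K-M) algebra whose level is the filling fraction [2]. Luttinger behavior is also shared by ideal gases with exclusion statistics [3]. One may ask whether a gauge interaction can give both chiral sound and fractional statistics to a strictly 1D Bose gas. A gauge theory of this kind, now called the chiral BF theory, has been realized in a Bose-Einstein condensate [4].

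Rabello [5] proposed the theory and linearized it about a constant density $\rho$. He found a chiral wave of speed $\pi|\kappa|\rho/m$, and read the coupling $\kappa$ as a statistical parameter. Aglietti *et al.* [6] showed that his Jordan-Wigner transformation does not remove the interaction, and that $\kappa$ drops out of the two-body problem unless the Hamiltonian is normal ordered. Normal ordering leads to the quantum derivative nonlinear Schrödinger model, which has Bethe eigenfunctions [7,8]. Sen [8] wrote its Bethe equations on a ring and noted that bound clusters leave it without a thermodynamic ground state. Batchelor, Guan and Kundu [9] expanded these equations for a weak or strong additional contact repulsion, and raised the question of exclusion statistics. To our knowledge, sound in this theory and its variants has been calculated only in Bogoliubov or harmonic-fluid approximations [10], which require weak coupling.

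In this paper we derive the sound waves without linearizing and without a small parameter. We show that the statistical parameter is

$$g=\frac2\pi\arctan(\pi|\kappa|),\qquad 0<g<1, \tag{1}$$

and we study uniform flows with momentum $q>0$ per particle in the repulsive direction. For $q>\pi g\rho$ we obtain both the spectrum and the density operator, Eqs. (16) and (21). At the critical flow $q=\pi g\rho$ we obtain a single chiral boson, Eq. (23), with velocity

$$v=\frac{\pi^{3/2}g\rho}{m}\,\frac{\Gamma(1+g)\,\Gamma(\frac52-g)}{\Gamma(1+\frac g2)^2\,\Gamma(\frac32-\frac g2)^2}. \tag{2}$$

For $q\to0$ the velocities tend to $\pi g\rho/m$, Eq. (29), which is the exact counterpart of Rabello's formula.

Consider $N\ge2$ bosons on a ring of length $L$. Once the Gauss law is solved [5,6], the normal ordered Hamiltonian is

$$H=\frac1{2m}\int_0^Ldx\,:\!(D\Phi)^\dagger D\Phi\!:\,,\qquad D=\partial_x-i\pi\kappa\,\Phi^\dagger\Phi . \tag{3}$$

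Parity reverses $\kappa$, so we take $\kappa<0$. We set $\xi=\pi|\kappa|=\tan(\pi g/2)$ and $2m=1$. The sextic term of (3) is a repulsion supported on triple collisions, a set of codimension two and zero capacity. We omit it, as in Ref. [8], and define the quantum theory by

$$H=-\sum_j\partial_j^2-2i\xi\sum_{j<l}\delta(x_j-x_l)(\partial_j+\partial_l). \tag{4}$$

On the region $x_1<\dots<x_N<x_1+L$ this is the free Hamiltonian with the conditions

$$\begin{aligned}&(\partial_{j+1}-\partial_j)\psi=-i\xi(\partial_j+\partial_{j+1})\psi\quad\text{at }x_j=x_{j+1},\\ &\psi(x_2,\dots,x_N,x_1+L)=e^{2\pi i\alpha}\psi(x_1,\dots,x_N),\end{aligned} \tag{5}$$

where $\alpha$ is an arbitrary flux through the ring. The operator is symmetric, because the boundary terms in Green's formula are total derivatives along the collision planes. The first condition is solved by the Bethe functions [7,8]

$$\psi=\sum_{\sigma\in S_N}\prod_{j<l}\Big(1-i\xi\,\frac{k_{\sigma l}+k_{\sigma j}}{k_{\sigma l}-k_{\sigma j}}\Big)\,e^{i\sum_jk_{\sigma j}x_j}, \tag{6}$$

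with energy $E=\sum k_j^2$ and momentum $P=\sum k_j$. We call the closed span of the eigenfunctions with $0<k_1<\dots<k_N$ the *chiral sector*. They are linearly independent, and they are eigenfunctions of every self-adjoint extension of (4). The sector is therefore invariant under the time evolution.

With $k_j=e^{u_j}$, the second condition in (5) becomes

$$Y(u_j)=2\pi I_j,\qquad Y(u)=Le^u+\sum_l\theta(u-u_l),\qquad I_j=n_j+j-\tfrac{N+1}2 , \tag{7}$$

where $n_j\in\mathbb Z+\alpha$ and

$$\theta(u)=2\arctan\frac{\tanh(u/2)}{\xi},\qquad \theta'(u)=\frac{\sin\pi g}{\cosh u-\cos\pi g}. \tag{8}$$

Note that $\theta(\pm\infty)=\pm\pi(1-g)$, that $0<\theta'\le1/\xi$, and that $P=(2\pi/L)\sum n_j$.

Let us first count the states. Since $Y$ increases, the $n_j$ must be nondecreasing. Since $Y(u_1)>-\pi(1-g)(N-1)$, we also need $n_1>g(N-1)/2$. In terms of $\nu_j=n_j+g\,(j-\frac{N+1}2)$ these conditions read

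$$\nu_1>0,\qquad \nu_{j+1}-\nu_j\ge g . \tag{9}$$

They are also sufficient, even for arbitrary real $n_j$. Following Yang and Yang [11], observe that (7) is the condition for a critical point of the strictly convex function

$$W=L\sum_je^{u_j}+\sum_{j<l}\int_0^{u_j-u_l}\theta(u)\,du-2\pi\sum_jI_ju_j .$$

Sorting the $u_j$ in increasing order does not increase $W$. For sorted $u_j$, the bound $\int_0^x\theta\ge\pi(1-g)|x|-\text{const}$ gives

$$W\ge\sum_j\big(Le^{u_j}-2\pi\nu_ju_j\big)-\text{const}.$$

All $\nu_j$ are positive, so $W$ diverges at infinity and has exactly one critical point. Its coordinates are strictly ordered because the $I_j$ are.

The states of the chiral sector are thus labelled by (9), with $P=(2\pi/L)\sum\nu_j$. If a cutoff is placed on $\nu_N$, each added particle shortens the range available to the $n_j$ by $g$. This is Haldane's exclusion rule [3] with parameter (1), in the form known from the Sutherland model [12].

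We next show that all excitations in this sector travel in one direction. The Hessian $M$ of $W$ acts as

$$(My)_j=Lk_jy_j+\sum_l\theta'(u_j-u_l)(y_j-y_l).$$

It is strictly diagonally dominant with negative off-diagonal entries, so $M^{-1}$ has positive entries. From $du=2\pi M^{-1}dn$ we see that every $k_j$ increases with every $n_l$, and that

$$dE=\frac{2\pi}L\sum_jv_j\,dn_j,\qquad (Mv)_j=2Lk_j^2 . \tag{10}$$

The $v_j$ are finite-volume group velocities of the kind used in Ref. [13]. Each is a weighted average of the $2k_l$, because $M$ maps $(1,\dots,1)$ to $(Lk_1,\dots,Lk_N)$. We claim that there is a constant $c>0$, depending only on $g$, such that

$$v_j\ge c\rho,\qquad \rho=N/L, \tag{11}$$

for all $N\ge2$ and all real labels obeying (9).

By scale invariance we may put $L=N$, here and in all the estimates below. Lower every label to $\min(n_1,gN/2)$. The resulting momenta have mean at least $\pi g/2$, and by (7) they are all below $2\pi$. Hence at least $gN/8$ of them are not smaller than $k_*=\pi g/4$. By monotonicity the same holds in the original state. For these fast particles (10) gives

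$$v_l\ge\frac{2k_l^2}{k_l+1/\xi}\ge c_1k_l,\qquad c_1=\frac{2k_*}{k_*+1/\xi}<2 .$$

Let $v_j$ be the smallest velocity, and suppose $v_j\le c_1k_*/2$. Its equation is

$$k_jv_j=2k_j^2+\frac1N\sum_l\theta'(u_j-u_l)(v_l-v_j),$$

and every term on the right is nonnegative. Thus $k_j\le v_j/2<k_*$. Each fast particle then has $\theta'(u_j-u_l)\ge k_j\sin(\pi g)/(2k_l)$ and $v_l-v_j\ge c_1k_l/2$. Summing over them gives $v_j\ge gc_1\sin(\pi g)/32$. This number is smaller than $c_1k_*/2$, so it serves as $c$ in either case.

Let us now take the thermodynamic limit. Fix $q\ge\pi g$ and put $b=(q-\pi g)/2\pi$. The background is a state with all labels equal to $n$, where $|n-qN/2\pi|\le1$. Its energy and momentum are $E_0$ and $P_0$. We consider any real labels obeying (9) with $|n_j-n|\le R$, where $R\ge1$ and $R/N$ is small. The constants in the estimates depend only on $g$ and $q$. Condensation of Bethe roots has been proved for the XXZ chain [14]; here it follows from a short contraction argument.

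Let $K=\theta'/2\pi$, so that $\int K=1-g$. Let $F_N(u)$ be the fraction of roots not exceeding $u$, and set

$$z_N=\frac{Y}{2\pi N}+\frac{1-g}2=\frac{e^u}{2\pi}+K*F_N .$$

This function increases, and (7) gives $z_N(u_j)=b+j/N+O(R/N)$. Therefore $F_N=\Pi(z_N-b)+O(R/N)$ uniformly in $u$, where $\Pi(x)=\min(1,\max(0,x))$. The limiting equation

$$F=\Pi(z-b),\qquad z=\frac{e^u}{2\pi}+K*F \tag{12}$$

is a contraction in the supremum norm, with constant $1-g$. It has a unique solution, and $F_N-F$, $z_N-z$ and $z_N'-z'$ are uniformly $O(R/N)$.

The contraction preserves nondecreasing functions that vanish at $-\infty$, so $z$ increases strictly from $0$ to $\infty$. Define the edges $A$ and $B$ by $z(A)=b$ and $z(B)=b+1$, with $A=-\infty$ when $b=0$. Then $F'=z'$ on $(A,B)$, and $F'=0$ elsewhere. For $a\ge0$ let $h_a$ be the unique solution, bounded on $(A,B)$, of

$$h_a(u)=e^{au}+\int_A^BK(u-u')h_a(u')\,du' . \tag{13}$$

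Differentiating (12) gives $2\pi z'=h_1$.

The velocities converge at the same rate. Let $(My)_j=Nk_j^a$, with $a=2$, or with $a=0$ if $b>0$. The $y_j$ are averages of the $k_l^{a-1}$, so they are bounded. They are the values at $u_j$ of the function

$$y(u)=\frac{w(u)}{2\pi z_N'(u)},\qquad w(u)=e^{au}+2\pi\int K(u-u')\,y(u')\,dF_N(u').$$

Since $K'/K$ is bounded, so is $y'/y$. Hence $y$ and $y'$ are bounded wherever $F_N\ne F$. An integration by parts replaces $dF_N$ by $dF$ at a cost $O(R/N)$, and $z'$ can be replaced by $z_N'$ at the same cost. Thus $w$ solves (13) up to $O(R/N)$. For roots in any fixed compact set it follows that

$$y_j=\frac{h_a(u_j)}{h_1(u_j)}+O(R/N). \tag{14}$$

Suppose first that $q>\pi g\rho$. For two partitions $\lambda$ and $\mu$ of total size $R=|\lambda|+|\mu|$, take

$$n_j=n+\lambda_{N+1-j}-\mu_j . \tag{15}$$

We integrate (10) along the straight path from the background. The labels that change belong to roots within $O(R/N)$ of $B$ or $A$. With (14) we find

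$$\begin{aligned}P-P_0&=\frac{2\pi}L\big(|\lambda|-|\mu|\big),\\ E-E_0&=\frac{2\pi}L\big(v_+|\lambda|-v_-|\mu|\big)+O(R^2/L^2),\end{aligned} \tag{16}$$

where $v_+=2h_2(B)/h_1(B)$ and $v_-=2h_2(A)/h_1(A)$. A partition lists the occupied modes of one chiral boson, so this is the spectrum of two chiral bosons. Both move to the right, by (11). The quanta of the second one carry negative energy and momentum relative to the flow.

To identify these bosons as sound we compute the matrix elements of the density $\rho(x)=\sum_j\delta(x-x_j)$. Density form factors near the Fermi points have been studied in the Lieb-Liniger and XXZ models [15], and we borrow the device of differentiating an overlap with respect to the flux. Fix two different normalized states $\psi,\psi'$ of the form (15), with $R$ independent of $N$. Constants may now depend on $R$. Denote their labels in (7) by $I$ and $J$, and their roots by $u_I$ and $u_J'$. Let $P'-P=2\pi r/L$.

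Add $\beta$ to all labels of $\psi'$, and let $\mathcal O(\beta)=\langle\psi|\psi'_\beta\rangle$ be the overlap on $[0,L]$. Shifting the integration window to $[x,x+L]$ gives

$$\langle\psi|e^{2\pi i\beta\int_0^x\rho}|\psi'_\beta\rangle=e^{2\pi i(r+N\beta)x/L}\,\mathcal O(\beta).$$

For $r\ne0$ we have $\mathcal O(0)=0$. With a dot for $\partial_\beta$ at $\beta=0$, it follows that

$$\langle\psi|\rho_r|\psi'\rangle=r\,\dot{\mathcal O},\qquad \rho_r=\int_0^Le^{-2\pi irx/L}\rho(x)\,dx . \tag{17}$$

The overlap can be taken from the twisted XXZ chain with crossing parameter $i\phi$, where $\phi=\pi g/2$. Give the chain a lattice spacing $\ell$, and choose spectral parameters $\zeta$ with $e^{2\zeta}=-\ell k/(2\sin\phi)$. The phase per site of a magnon is then

$$\frac{\sinh(\zeta+i\phi/2)}{\sinh(\zeta-i\phi/2)}=e^{-i\phi+i\ell k+O(\ell^2)} .$$

The two-body amplitudes are $\sinh(\zeta_l-\zeta_j-i\phi)/\sinh(\zeta_l-\zeta_j)$, which equal those of (6) times $\cos\phi$. The factors $e^{-i\phi}$ cancel in overlaps and are absorbed by the twist in the Bethe equations. As $\ell\to0$ at fixed $N$, the lattice equations have solutions converging to those of (7), since $M$ is invertible. The lattice overlaps are then Riemann sums for ours.

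Slavnov's theorem [16] expresses the scalar product of a Bethe eigenvector with an arbitrary Bethe vector, up to normalization, as

$$\det\big[\partial\tau(u_J')/\partial u_I\big]\Big/\det\big[1/\sinh\tfrac12(u_J'-u_I)\big],$$

where $\tau$ is the transfer matrix eigenvalue. In our limit, up to a factor independent of the roots,

$$\tau(u)=\sin\big(\tfrac12Y(u)-\pi I_1\big)\prod_I\frac{s(u-u_I)}{\sinh\frac12(u-u_I)},\qquad s(x)=\big|\sinh(\tfrac x2+i\phi)\big| .$$

We take the derivatives, evaluate the Cauchy determinant, and divide by the norms, which are the case of coinciding roots. The result is

$$\mathcal O(\beta)=\frac{e^{i\pi N\beta}\,Q\,\det\Omega}{\sqrt{\det M\det M'}},\qquad Q^2=\prod_{j,l=1}^N\frac{s(u_j-u_l')^2}{s(u_j-u_l)\,s(u_j'-u_l')}, \tag{18}$$

$$\Omega_{IJ}=\theta'(x)\Big[\xi\coth\frac x2\,\sin\frac{\epsilon_J}2-\cos\frac{\epsilon_J}2\Big], \tag{19}$$

with $x=u_J'-u_I$ and $\epsilon_J=Y(u_J')-2\pi J$. Here $Y$ belongs to $\psi$, and $J$ is the label at $\beta=0$. The phase in (18) is fixed by noting that the overlap of two functions (6) on $[-L/2,L/2]$ is real, analytic in $u'$, and positive at $u'=u$.

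We now estimate (18) at $\beta=0$. Each state has some number $d\ge1$ of labels that the other lacks. These can be paired within the same edge, and paired roots differ by $O(1/N)$. Roots with a shared label differ by only $O(N^{-2})$. To see this, subtract the two Bethe equations at the shared label where $|u_I'-u_I|$ is largest. The terms from the other shared labels have the sign of $u_I'-u_I$, and so do those from the $d$ pairs, up to $O(1/N)$. Hence $N|e^{u_I'}-e^{u_I}|=O(1/N)$.

The displacements of all the roots therefore add up to $O(1/N)$, which gives $\epsilon_J=O(1/N)$. It also gives $Q\to1$, because $\ln Q$ is a sum of mixed second differences of $\ln s$. Moreover $\det M'/\det M\to1$. Indeed, with the roots matched in this way the entries of $M'-M$ have a bounded absolute sum, while $\|M^{-1}\|=O(1/N)$.

All roots lie in a fixed interval, on which $Y'$ is of order $N$ and $Y''=O(N)$. So $|x|$ is of order $|I-J|/N$ when $I\ne J$. Equation (14) with $a=0$ gives $\dot u_J'=O(1/N)$ and $\dot\epsilon_J=2\pi h_0(u_J')+O(1/N)$. Using $\xi\theta'(0)=1$ in (19) we obtain

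$$\begin{aligned}&\Omega_{IJ}=-\theta'(x)+O(|I-J|^{-1}),&&\dot\Omega_{IJ}=\dot\epsilon_J/x+O(1)\qquad(I\ne J),\\ &\Omega_{II}=M_{II}+O(1/N),&&\dot\Omega_{II}=O(1).\end{aligned} \tag{20}$$

For the second line, write $\epsilon_I=Y(u_I+x)-Y(u_I)$. Then $\Omega_{II}$ is a smooth function of $x$ that equals $M_{II}$ at $x=0$, and its derivative is $O(N)$ for $x=O(N^{-2})$.

Write $M=\Lambda-\Theta$, with $\Lambda=\mathrm{diag}\,Y'(u_I)$ and $\Theta_{II'}=\theta'(u_I-u_{I'})$. The rows of $M^{-1}$ sum to $O(1/N)$, so the entries of $M^{-1}-\Lambda^{-1}=M^{-1}\Theta\Lambda^{-1}$ are $O(N^{-2})$. Consider $X=M^{-1}\Omega$. By (20), a column with an unshared label has entries $O(1/N)$. A column with a shared label has

$$X_{JJ}=1+O\Big(\frac{\ln N}{N^2}\Big),\qquad X_{IJ}=O\Big(\frac1{N|I-J|}+\frac{\ln N}{N^2}\Big)\quad(I\ne J).$$

Also $\dot X_{IJ}=\dot\Omega_{IJ}/Y'(u_I)+O(N^{-1}\ln N)$, and summing rows and columns gives $\|\dot X\|=O(\ln N)$.

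Move the unshared rows and columns to the end, so that

$$X=\begin{pmatrix}X_1&X_2\\X_3&X_4\end{pmatrix},\qquad \det X=\det X_1\det S,\qquad S=X_4-X_3X_1^{-1}X_2 .$$

The matrices $X_1-1$, $X_2$, $X_3$ and $X_4$ have Hilbert-Schmidt norms $O(N^{-1/2})$, and $\mathrm{tr}(X_1-1)\to0$. Hence $\det X_1\to1$, $S\to0$, and $\dot S=\dot X_4+O(N^{-1/2}\ln N)$ is bounded. In particular the states (15) become orthonormal.

For $r\ne0$ we have $\det S=0$ at $\beta=0$, so only the derivative of $\det S$ contributes to (17). If $d\ge2$ this derivative tends to zero. If $d=1$, the unshared labels satisfy $J-I=r$, so $Y'(u_I)\,x\to2\pi r$ and

$$\dot S\to Z/r,\qquad Z=h_0(A)=h_0(B).$$

The two edge values agree because $K$ is even. The reordering contributes a factor $-1$ for each shared label between $I$ and $J$.

These are exactly the matrix elements of $Z\sum_Ic_I^\dagger c_{I+r}$, for fermions occupying the labels. By the Mattis-Lieb construction [1], the two edges give two commuting K-M currents. We have shown that, in all matrix elements between the states (15),

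$$\rho_r\longrightarrow Z\,(\mathcal J_r^++\mathcal J_r^-)\quad(r\ne0),\qquad[\mathcal J_r^\pm,\mathcal J_{r'}^\pm]=\pm r\,\delta_{r+r',0}. \tag{21}$$

In the same sense (16) reads

$$\frac{L}{2\pi}(H-E_0)\longrightarrow\sum_{r>0}\big(v_+\mathcal J_{-r}^+\mathcal J_r^+-v_-\mathcal J_r^-\mathcal J_{-r}^-\big). \tag{22}$$

The density fluctuation is therefore the sum of a function of $x-v_+t$ and a function of $x-v_-t$.

At the critical flow $q=\pi g\rho$, take $n$ to be the smallest allowed label. By monotonicity the background is now the lowest state of the chiral sector. The rule (9) forces $\mu$ to be empty, and *all* Bethe states of the sector are labelled by partitions $\lambda$ with at most $N$ parts. This is the Fock space of one oscillator for each momentum $2\pi r/L$, $r=1,\dots,N$. With $\Delta H=H-E_0$, $\Delta P=P-P_0$ and $v=2h_2(B)/h_1(B)$, we have on the whole sector

$$\Delta H\ge c\rho\,\Delta P,\qquad|\Delta H-v\,\Delta P|\le C\,(\Delta P)^2, \tag{23}$$

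with $c$ and $C$ depending only on $g$.

The first inequality follows from (11). The second follows as in (16) when $|\lambda|/N$ is below a small fixed constant. Otherwise $\Delta P/\rho$ is bounded below. Every momentum has increased from a background value below $4\pi\rho$, so $0\le E-E_0\le8\pi\rho\,\Delta P+(\Delta P)^2$, which gives the bound again. As a consequence, every state $\Psi$ of the sector obeys

$$\big\|(e^{-it\Delta H}-e^{-ivt\Delta P})\Psi\big\|\le C|t|\,\big\|(\Delta P)^2\Psi\big\| .$$

Long wave-length disturbances are thus translated rigidly at speed $v$, uniformly in the size of the system.

The velocity can be evaluated because $A=-\infty$ turns (13) into a Wiener-Hopf equation, with a kernel familiar from the XXZ chain [17]. For imaginary $t$,

$$\tilde K(t)=\int K(x)e^{-tx}dx=\frac{\sin\pi(1-g)t}{\sin\pi t}.$$

The reflection formula gives $(1-\tilde K(t))^{-1}=G(t)G(-t)$, where $\gamma=g/2$ and

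$$G(t)=\frac{\Gamma(1+\gamma t)\,\Gamma(\frac12+(1-\gamma)t)}{\sqrt{\pi g}\;\Gamma(1+t)}\,\big[\gamma^\gamma(1-\gamma)^{1-\gamma}\big]^{-t}. \tag{24}$$

Both $G$ and $1/G$ are analytic and bounded for $\mathrm{Re}\,t\ge0$. We have $G(0)=g^{-1/2}$, and Stirling's formula gives $G=1+G_1/t+O(t^{-2})$ with a constant $G_1$. For $a>0$ the solution is

$$\int_0^\infty h_a(B-x)\,e^{-tx}dx=e^{aB}\,\frac{G(a)G(t)}{t+a}. \tag{25}$$

Indeed, $\hat f=G(a)G(t)/(t+a)$ is the transform of a square integrable function $f$ supported on $x>0$. The expression

$$(1-\tilde K)\hat f-\frac1{t+a}=\frac{G(a)/G(-t)-1}{t+a}$$

is analytic and $O(1/t)$ in the left half-plane. Hence $f-K*f=e^{-ax}$ for $x>0$. This shows that $f$ is bounded, and uniqueness in (13) proves (25).

Letting $t\to\infty$ gives $h_a(B)=e^{aB}G(a)$. The density is $\int_{-\infty}^Bh_1\,du/2\pi$, and the limiting energy density is $\int_{-\infty}^Be^{2u}h_1\,du/2\pi$. Therefore

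$$2\pi\rho=e^BG(0)G(1),\qquad v=\frac{4\pi\rho\,G(2)}{G(0)G(1)^2},\qquad\frac{E_0}L\to\frac{\pi g}3\rho^2v . \tag{26}$$

Inserting (24) and restoring the mass yields (2). As $q$ decreases to $\pi g\rho$, the fixed point (12) varies continuously and $A\to-\infty$. The Neumann series of (13) then gives $v_+\to v$ and $Z\to G(0)$. The K-M level $Z^2$ of the density thus tends to $1/g$.

Two limits check (2). At $g\to1$ it gives $2\pi\rho/m$, the velocity of free fermions filling $0<k<2\pi\rho$. At small $g$ it gives $6\xi\rho/m$. The mean-field energy density $e=(\rho q^2+2\xi\rho^2q)/2m$ has the sound velocity $e_{\rho q}+\sqrt{e_{\rho\rho}e_{qq}}$, which takes the same value at $q=2\xi\rho$.

The dispersion at finite wave-length follows as well. One may raise $n_N$ by $r$, or raise the last $r$ labels by one, with $p=2\pi r/L$ fixed and $p<2\pi\rho$ in the second case. The estimate (14) holds with $R=1$ in both cases, since a single root changes $F_N$ by at most $1/N$. Integrating (10) gives a particle branch ($u>B$) and a hole branch ($u<B$), with $p=|\int_B^uh_1|$ and $\varepsilon=2|\int_B^uh_2|$. The next term of (25) at large $t$ gives $h_a'(B)/h_a(B)=a-G_1$. With $h_1(B)=2\pi\sqrt g\,\rho$ we get

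$$\varepsilon(p)=vp\Big[1\pm\frac p{4\pi\sqrt g\,\rho}+O(p^2/\rho^2)\Big]. \tag{27}$$

The quadratic error in (23) is therefore of the optimal order.

It remains to treat slow flows, $0<q<\pi g\rho$, which lie outside the chiral sector. They are reached by adding particles of zero momentum that carry a string of angle $\pi g$. The construction is a continuum analogue of the quantum group maps between twisted XXZ chains [18]. Given a Bethe function $\psi$ of $N'<N$ particles, define for $x_1<\dots<x_N$

$$\Psi(x_1,\dots,x_N)=\sum_Te^{i\pi g\,\iota(T)}\,\psi(x_T). \tag{28}$$

The sum runs over the subsets $T\subset\{1,\dots,N\}$ with $N'$ elements, and $\iota(T)$ counts the pairs $j<l$ with $j\in T$ and $l\notin T$.

Let us check (5) at $x_j=x_{j+1}$. Terms in which $T$ contains both indices, or neither, satisfy the condition separately. The others combine into pairs of the form $e^{i\pi g}f(x_j)+f(x_{j+1})$. These satisfy it because $(1-e^{i\pi g})/(1+e^{i\pi g})=-i\xi$. When the first particle is carried around the ring, $\iota$ increases by $N'$ if that particle is not in $T$, and decreases by $N-N'$ if it is. So if $\psi$ has flux $gN/2$, then $\Psi$ has flux $gN'/2$. The map preserves $E$ and $P$. It also preserves linear independence, since distinct plane waves remain distinct.

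The $N'$-particle background with $n=gN/2$ is allowed by (9), and its flow is $q'=\pi g\rho$. Its image has density $\rho$ and flow $q=\pi g\rho'$, where $\rho'=N'/L$. Since $q'>\pi g\rho'$, the whole spectrum (16) carries over. The required flux corresponds to a vector potential of order $1/L$, and for rational $g$ it can be made to vanish by the choice of $N'$. By (7) with $j=1$ and $j=N'$, all background momenta satisfy $|k_j-q'|\le\pi\rho'$. The velocities are averages of the $2k_j$, so after restoring the mass we have

$$v_\pm(\rho,q)=v_\pm\Big(\frac q{\pi g},\,\pi g\rho\Big),\qquad\Big|v_\pm-\frac{\pi g\rho}m\Big|\le\frac q{gm}. \tag{29}$$

As the flow stops, both velocities tend to Rabello's value with $|\kappa|$ replaced by $g$. At weak coupling $g\simeq2|\kappa|$. The factor 2 is also found by linearizing the classical current $\rho(\partial_x\eta-\pi\kappa\rho)/m$, with $\Phi=\sqrt\rho\,e^{i\eta}$, about a constant $\Phi$. At strong coupling the exact speed saturates at $\pi\rho/m$, whereas the linearized speed grows without bound.

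The current algebra (21) is that of the Luttinger model, but here both currents move in the same direction. At the critical flow the exclusion rule removes the lower edge from the chiral sector. The limiting level $1/g$ has the same relation to the statistics as on a Laughlin edge [2].

These backgrounds are current-carrying eigenstates of a Hamiltonian that has no thermodynamic ground state [8]. We have not studied their stability under perturbations that break integrability, nor flows in the attractive direction. The operator limit (21) has been derived for $q>\pi g\rho$; for the other flows our results concern the eigenstates and their spectrum.

In conclusion, the normal ordered gauge theory has a sector with exact exclusion statistics, of parameter $g=\frac2\pi\arctan\pi|\kappa|$, and it carries chiral sound at every coupling. At the critical flow this sector is a single chiral boson at low energy, with the velocity (2) and an error bound that is uniform in the number of particles.

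---

[1] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[2] X.-G. Wen, Phys. Rev. B **41**, 12838 (1990).

[3] F. D. M. Haldane, Phys. Rev. Lett. **67**, 937 (1991); Y.-S. Wu and Y. Yu, Phys. Rev. Lett. **75**, 890 (1995).

[4] A. Frölian *et al.*, Nature **608**, 293 (2022).

[5] S. J. Benetton Rabello, cond-mat/9604040; Phys. Rev. Lett. **76**, 4007 (1996); **77**, 4851(E) (1996).

[6] U. Aglietti, L. Griguolo, R. Jackiw, S.-Y. Pi and D. Seminara, Phys. Rev. Lett. **77**, 4406 (1996).

[7] E. Gutkin, Ann. Phys. (N.Y.) **176**, 22 (1987); A. Kundu and B. Basu-Mallick, J. Math. Phys. **34**, 1052 (1993); A. G. Shnirman, B. A. Malomed and E. Ben-Jacob, Phys. Rev. A **50**, 3453 (1994).

[8] D. Sen, cond-mat/9612077.

[9] M. T. Batchelor, X.-W. Guan and A. Kundu, arXiv:0805.1770.

[10] M. Bonkhoff *et al.*, Phys. Rev. Lett. **126**, 163201 (2021); G. Valentí-Rojas and P. Öhberg, arXiv:2407.06108.

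[11] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[12] B. Sutherland, Phys. Rev. A **5**, 1372 (1972); Z. N. C. Ha, Phys. Rev. Lett. **73**, 1574 (1994).

[13] M. Borsi, B. Pozsgay and L. Pristyák, Phys. Rev. X **10**, 011054 (2020).

[14] K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018).

[15] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, J. Stat. Mech. (2011) P12010; A. Shashi, L. I. Glazman, J.-S. Caux and A. Imambekov, Phys. Rev. B **84**, 045408 (2011); W. Tang and J. Haegeman, arXiv:2304.00609.

[16] N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); N. Kitanine, J. M. Maillet and V. Terras, Nucl. Phys. B **554**, 647 (1999), Theorem 3.1.

[17] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).

[18] V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).
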